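\documentclass[11pt,aps,pra,notitlepage,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,tcolorbox}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\geqt}[1]{\stackrel{\text{#1}}{\geq}}

\begin{document}

\title{Umlaut information from arithmetic and geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardi et al.\ proved that the umlaut information of a channel is the zero-rate value of three error exponents: that of non-signalling--assisted codes, that of list decoding with large lists, and the sphere-packing exponent. We give an elementary proof of this theorem. It consists of a single chain of three one-shot inequalities, each proved in a few lines. The converse is an application of the inequality between the arithmetic and the geometric mean. It requires no minimax theorem, no hypothesis testing bound and no method of types. Short additional arguments recover the strong converse and sharpen the known rate of convergence in the list size.
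\end{abstract}

\maketitle

\section{Introduction}

At low rates, the sphere-packing exponent $E_{\rm sp}(r,\W)$~\cite{SGB} generally overestimates the reliability of ordinary codes for a channel $\W$. Girardi, Oufkir, Regula, Tomamichel, Berta and Lami~\cite{Umlaut} showed that its value at rate zero is nevertheless the exact answer to two coding problems. They named this value the \emph{umlaut information},
\begin{equation}\label{eq:U}
U(\W)\coloneqq\sup_{P}\min_{Q}D(P\times Q\,\|\,P_{XY}),\qquad P_{XY}(x,y)\coloneqq P(x)\W(y|x),
\end{equation}
where $P$ and $Q$ range over input and output distributions. Their main result~\cite[Theorems~30 and~34]{Umlaut} is
\begin{equation}\label{eq:main}
E_0^{\NS}(\W)=E^{\NS}(0^+,\W)=\sup_{L\geq1}E_L(0^+,\W)=E_{\rm sp}(0^+,\W)=U(\W).
\end{equation}
The first two terms are error exponents under non-signalling (NS) assistance, for a large constant number of messages and for vanishing rate. The third refers to unassisted decoding into lists of size $L$.

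The proof in~\cite{Umlaut} treats the two problems separately. For NS codes, it identifies the optimal error with the meta-converse~\cite{PPV,Matthews} through a minimax theorem. It then bounds the resulting hypothesis testing divergence on both sides, using the additivity and continuity of R\'enyi variants of $U$. For lists, it starts from Blinovsky's formula for $E_L(0^+,\W)$~\cite{Blinovsky}, whose proof uses Ramsey theory~\cite{BD}. Another route is to let $r\to0$ in results for positive rates, namely~\cite[Theorem~24]{Polyanskiy} or~\cite{OTB} for NS codes and~\cite{SGB,Gallager} for lists. That route requires the full sphere-packing converse.

\bigskip

\textbf{Overview of results.}\,--- We derive all of~\eqref{eq:main} from one chain of inequalities. Let $\eps^{\NS}$ and $\eps_L$ be the optimal error probabilities of the two problems, and let $\YY$ be the output alphabet. Then, for all $M\geq2$ and $L\geq1$,
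\begin{equation}\label{eq:chain}
\frac12\exp\Big(-\frac{M\,U(\W)+\log|\YY|}{M-1}\Big)\;\leq\;\eps^{\NS}(M,\W)\;\leq\;\eps_L(LM,\W)\;\leq\;(LM)^L\,G_{\frac1{L+1}}(\W).
\end{equation}
Here $G_s(\W)$ is the sum over outputs of the order-$s$ power means of the likelihood, minimised over the input distribution. It tends to $e^{-U(\W)}$ as $s\to0^+$.

The first inequality is the key step. On every fixed output, an NS code fails on a fraction $1-1/M$ of its input distribution. Its error is therefore a sum of arithmetic means of likelihoods, and these dominate the geometric means that make up $e^{-U(\W)}$. The geometric mean of a product depends only on marginals, so passing to many channel uses takes no further work. The second inequality turns a list code into an NS code. Because of it, one converse and one achievability bound serve both problems.

We have not found this converse in the literature. The other ingredients are known, and we prove them in full. The geometric-mean formula for $U$ and its additivity are from~\cite{Umlaut}, and the same expression governs hypothesis exclusion~\cite{MNW}. The last inequality in~\eqref{eq:chain} is the case $\rho=L$ of Gallager's list decoding bound~\cite[Exercise~5.20]{Gallager}; see also~\cite{Merhav}. The constraints that we read off an NS code are those of Matthews' linear program~\cite{Matthews}. The middle inequality is implicit in that program combined with the meta-converse for lists (see, e.g.,~\cite{BFGG}).

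Section~\ref{sec:prelims} contains the definitions and Section~\ref{sec:proof} the entire proof of~\eqref{eq:main}. Section~\ref{sec:strong} adds the strong converse, and Section~\ref{sec:outlook} comments on the limits of the method. The appendices treat the hypothesis testing theorem of~\cite{Umlaut} and the convergence in $L$.

\section{Notation and Preliminaries}\label{sec:prelims}

A channel $\W$ is a stochastic matrix from a finite set $\XX$ to a finite set $\YY$, and $\W_y$ denotes the function $x\mapsto\W(y|x)$. Logarithms are natural, $D$ is the relative entropy, and we set $0^0=1$ and $e^{-\infty}=0$. Given a distribution $P$ on $\XX$, the power means of $f:\XX\to[0,\infty)$ are
\begin{equation}
\|f\|_{s,P}\coloneqq\Big(\sum_xP(x)f(x)^s\Big)^{1/s}\quad(s>0),\qquad\quad\|f\|_{0,P}\coloneqq\prod_xf(x)^{P(x)}.
\end{equation}
We use the textbook fact that $\|f\|_{s,P}$ decreases to $\|f\|_{0,P}$ as $s$ decreases to $0$, whether or not $f$ has zeros~\cite[Chapter~II]{HLP}. In particular, the arithmetic mean ($s=1$) is at least the geometric mean ($s=0$). We put
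\begin{equation}\label{eq:G}
G_s(P,\W)\coloneqq\sum_y\|\W_y\|_{s,P},\qquad G_s(\W)\coloneqq\inf_PG_s(P,\W).
\end{equation}
No optimal $P$ will be needed.\footnote{There may be none, which is why~\eqref{eq:U} has a supremum where~\cite{Umlaut} writes a maximum. For the binary channel with $\W(0|0)=1$ and $\W(0|1)=q\in(0,1)$, the value $G_0(P,\W)$ is $q^{P(1)}$ if $P(0)>0$, and $1$ otherwise.} The remaining definitions follow~\cite{Umlaut}.

\begin{Def}[Codes]
An \emph{NS code} with messages $w\in\{1,\dots,M\}$ is a conditional distribution $Z(x,\hat w|y,w)$ whose $x$-marginal does not depend on $y$ and whose $\hat w$-marginal does not depend on $w$. Its error probability is
\begin{equation}
\frac1M\sum_{x,y}\ \sum_{w,\hat w:\,\hat w\neq w}Z(x,\hat w|y,w)\,\W(y|x).
\end{equation}
An \emph{$L$-list code} with $N>L$ messages consists of codewords $x_1,\dots,x_N\in\XX$ and lists $\Lambda(y)\subseteq\{1,\dots,N\}$ of size $L$. Its error probability is
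\begin{equation}
\frac1N\sum_{j=1}^N\ \sum_{y:\,j\notin\Lambda(y)}\W(y|x_j).
\end{equation}
The smallest error probabilities are denoted by $\eps^{\NS}(M,\W)$ and $\eps_L(N,\W)$.
\end{Def}

Randomised list codes are mixtures of deterministic ones, so allowing them would not change $\eps_L$.

\begin{Def}[Error exponents]
For $r>0$, let $M_n\coloneqq\lceil e^{rn}\rceil$ and
\begin{align}
E^{\NS}(r,\W)&\coloneqq\liminf_{n\to\infty}-\tfrac1n\log\eps^{\NS}(M_n,\W^{\times n}),\\
E_L(r,\W)&\coloneqq\liminf_{n\to\infty}-\tfrac1n\log\eps_L(LM_n,\W^{\times n}),\\
E_{\rm sp}(r,\W)&\coloneqq\sup_{0<\alpha\leq1}\sup_P\min_Q\tfrac{1-\alpha}{\alpha}\big(D_\alpha(P_{XY}\|P\times Q)-r\big),
\end{align}
where $D_\alpha(p\|q)\coloneqq\frac1{\alpha-1}\log\sum p^\alpha q^{1-\alpha}$ and the term $\alpha=1$ is zero. The argument $0^+$ stands for the limit inferior as $r\to0^+$. For a constant number of messages, let
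\begin{equation}
E_0^{\NS}(\W,M)\coloneqq\liminf_{n\to\infty}-\tfrac1n\log\eps^{\NS}(M,\W^{\times n}),\qquad E_0^{\NS}(\W)\coloneqq\liminf_{M\to\infty}E_0^{\NS}(\W,M).
\end{equation}
\end{Def}

\section{Zero-rate coding theorem}\label{sec:proof}

\subsection{Closed forms and additivity}

We begin by expressing $U$ and $E_{\rm sp}$ through the sums~\eqref{eq:G}.

\begin{lemma}[Properties of $G_s$]\label{lem:G}
For all channels, the following hold.
\begin{enumerate}
\item[(1)] $G_s(\W)$ decreases to $G_0(\W)=e^{-U(\W)}$ as $s$ decreases to $0$.
\item[(2)] $E_{\rm sp}(r,\W)=\sup_{0<\alpha\leq1}\big(-\log G_\alpha(\W)-\frac{1-\alpha}\alpha r\big)$.
\item[(3)] $G_s(\W\times\W')\leq G_s(\W)G_s(\W')$ for $s\geq0$, with equality for $s=0$. Thus $U$ is additive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $D(P\times Q\|P_{XY})=\sum_yQ(y)\log\big(Q(y)/\|\W_y\|_{0,P}\big)$. By positivity of the relative entropy, the minimum over $Q$ is $-\log G_0(P,\W)$. It is attained at $Q(y)\propto\|\W_y\|_{0,P}$, or is $+\infty$ if all these means vanish. Hence $G_0(\W)=e^{-U(\W)}$. The limit follows by exchanging the infimum over $s>0$ with the infimum over $P$.

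For (2), if $\alpha<1$, then H\"older's inequality gives
\begin{equation}
\tfrac{1-\alpha}{\alpha}D_\alpha(P_{XY}\|P\times Q)=-\tfrac1\alpha\log\sum_yQ(y)^{1-\alpha}\|\W_y\|_{\alpha,P}^\alpha\geq-\log G_\alpha(P,\W),
\end{equation}
with equality at $Q(y)\propto\|\W_y\|_{\alpha,P}$. For $\alpha=1$, note that $G_1(\W)=1$.

For (3), use product inputs, under which $\|\W_y\W'_{y'}\|_{s,P\times P'}=\|\W_y\|_{s,P}\|\W'_{y'}\|_{s,P'}$. When $s=0$, the same factorisation holds for every joint input distribution with marginals $P$ and $P'$.
\end{proof}

\subsection{Three one-shot bounds}

\begin{prop}[Converse]\label{prop:converse}
Let $M\geq2$ and $\gamma\coloneqq M/(M-1)$. Then
\begin{equation}
\eps^{\NS}(M,\W)\geq\gamma^{-1}|\YY|^{1-\gamma}e^{-\gamma U(\W)}.
\end{equation}
\end{prop}

\begin{proof}
Given an NS code $Z$, define
\begin{equation}
P(x)\coloneqq\frac1M\sum_{w,\hat w}Z(x,\hat w|y,w),\qquad F(x,y)\coloneqq\frac1M\sum_{w,\hat w:\,\hat w\neq w}Z(x,\hat w|y,w).
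\end{equation}
The first NS condition says that the distribution $P$ does not depend on $y$. The second implies that $\sum_{x,w}Z(x,w|y,w)=1$. Therefore, for every $y$,
\begin{equation}\label{eq:F}
0\leq F(x,y)\leq P(x),\qquad\sum_xF(x,y)=1-\frac1M=\frac1\gamma.
\end{equation}
The error probability of the code is $\eps=\sum_{x,y}F(x,y)\W(y|x)$, and
\begin{equation}
\gamma\eps\geqt{(i)}\sum_y\prod_x\W(y|x)^{\gamma F(x,y)}\geqt{(ii)}\sum_y\|\W_y\|_{0,P}^\gamma\geqt{(iii)}|\YY|^{1-\gamma}G_0(P,\W)^\gamma.
\end{equation}
Step (i) compares the arithmetic and geometric means with weights $\gamma F(\cdot,y)$. Step (ii) uses $F\leq P$ and $\W\leq1$, and step (iii) is the convexity of $t\mapsto t^\gamma$. Finally, $G_0(P,\W)\geq e^{-U(\W)}$ by Lemma~\ref{lem:G}(1).
\end{proof}

\begin{prop}[From list codes to NS codes]\label{prop:box}
For $M\geq2$ and $L\geq1$, we have $\eps^{\NS}(M,\W)\leq\eps_L(LM,\W)$.
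\end{prop}

\begin{proof}
Take an $L$-list code with $LM$ messages and define $Z(\cdot,\cdot|y,w)$ as follows. Draw $j$ uniformly from $\{1,\dots,LM\}$ and set $x=x_j$. If $j\in\Lambda(y)$, set $\hat w=w$. Otherwise, draw $\hat w$ uniformly from the other $M-1$ messages.

The law of $x$ does not depend on $y$. For each fixed $(y,w)$, the event $j\in\Lambda(y)$ has probability exactly $1/M$, so $\hat w$ is uniform whatever $w$ is. Hence $Z$ is an NS code. It errs precisely when $j\notin\Lambda(y)$, so its error probability is that of the list code.
\end{proof}

\begin{prop}[Random list codes~\cite{Gallager}]\label{prop:random}
For $N>L\geq1$, we have $\eps_L(N,\W)\leq N^LG_{1/(L+1)}(\W)$.
\end{prop}

\begin{proof}
Draw codewords $X_1,\dots,X_N$ independently from $P$. Let $\Lambda(y)$ contain the $L$ messages of largest likelihood, with ties broken arbitrarily. If $j\notin\Lambda(y)$, then $\W(y|X_j)$ is the smallest of the $L+1$ likelihoods indexed by $\Lambda(y)\cup\{j\}$, and so is at most their geometric mean. Thus
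\begin{equation}
\mathbf 1[j\notin\Lambda(y)]\;\W(y|X_j)\leq\sum_A\ \prod_{k\in A\cup\{j\}}\W(y|X_k)^{\frac1{L+1}},
\end{equation}
where $A$ runs over the at most $N^L$ sets of $L$ messages other than $j$. By independence, each product has expectation $\|\W_y\|_{1/(L+1),P}$. Summing over $y$ and averaging over $j$ bounds the expected error by $N^LG_{1/(L+1)}(P,\W)$. Some codebook does at least as well, and $P$ was arbitrary.
\end{proof}

\subsection{Operational interpretations}

\begin{tcolorbox}
\begin{thm}[Zero-rate exponents and umlaut information~\cite{Umlaut}]\label{thm:main}
Every channel $\W$ between finite alphabets satisfies
\begin{equation*}
E_0^{\NS}(\W)=E^{\NS}(0^+,\W)=\sup_{L\geq1}E_L(0^+,\W)=E_{\rm sp}(0^+,\W)=U(\W),
\end{equation*}
where the common value may be $+\infty$.
\end{thm}
\end{tcolorbox}

\begin{proof}
Propositions~\ref{prop:converse}--\ref{prop:random} give the chain~\eqref{eq:chain}. Apply it to $\W^{\times n}$ and set $u_L\coloneqq-\log G_{1/(L+1)}(\W)$. By Lemma~\ref{lem:G}(3),
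\begin{equation}
\frac12\exp\Big(-n\,\frac{M\,U(\W)+\log|\YY|}{M-1}\Big)\leq\eps^{\NS}(M,\W^{\times n})\leq\eps_L(LM,\W^{\times n})\leq(LM)^Le^{-nu_L}.
\end{equation}
Taking first $M=M_n$ and then $M$ constant, we obtain
\begin{gather}
u_L-Lr\leq E_L(r,\W)\leq E^{\NS}(r,\W)\leq U(\W),\label{eq:rate}\\
u_L\leq E_0^{\NS}(\W,M)\leq\frac{M\,U(\W)+\log|\YY|}{M-1}.\label{eq:constant}
\end{gather}
Let $r\to0^+$ in~\eqref{eq:rate} and $M\to\infty$ in~\eqref{eq:constant}. Since $\sup_Lu_L=U(\W)$ by Lemma~\ref{lem:G}(1), the three coding exponents equal $U(\W)$. Lastly, Lemma~\ref{lem:G}(2) shows that $E_{\rm sp}$ is non-increasing in $r$. Exchanging the suprema over $r$ and $\alpha$ gives $E_{\rm sp}(0^+,\W)=\sup_\alpha\big(-\log G_\alpha(\W)\big)=U(\W)$.
\end{proof}

\section{Strong converse}\label{sec:strong}

The limit $M\to\infty$ can be dropped, as shown in~\cite[Theorem~31]{Umlaut}. To recover this, we replace the geometric mean in the converse by a mean of slightly negative order. For $s>0$, let
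\begin{equation}
\|f\|_{-s,P}\coloneqq\Big(\sum_{x:\,P(x)>0}P(x)f(x)^{-s}\Big)^{-1/s},
\end{equation}
read as zero if $f$ vanishes somewhere on the support of $P$, and define $G_{-s}$ by~\eqref{eq:G}. These means are also at most the arithmetic mean~\cite{HLP}.

Let $e^{-c}$ be the smallest positive entry of $\W$. Hoeffding's lemma~\cite{Hoeffding} states that $\log\mathbb E\,e^{tV}\leq t\,\mathbb EV+t^2c^2/8$ for all real $t$ whenever $V$ takes values in an interval of length $c$. If $\W_y$ is positive on the support of $P$, we may take $V=\log\W(y|X)$ with $X\sim P$, and find
\begin{equation}\label{eq:hoeffding}
\|\W_y\|_{-s,P}\geq e^{-sc^2/8}\|\W_y\|_{0,P},\qquad\|\W_y\|_{s,P}\leq e^{sc^2/8}\|\W_y\|_{0,P}.
\end{equation}
For all other $y$, the first inequality still holds because both sides vanish.

\begin{thm}[Constant number of messages]\label{thm:strong}
For $M\geq2$, $n\geq1$ and $s>0$,
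\begin{equation}\label{eq:strong}
\eps^{\NS}(M,\W^{\times n})\geq2^{-1-1/s}\exp\big(-n\big(U(\W)+sc^2/8\big)\big).
\end{equation}
Consequently, $E_0^{\NS}(\W,M)=U(\W)$ for every $M\geq2$.
\end{thm}

\begin{proof}
Suppose that $0\leq F(x)\leq P(x)$ and $\sum_xF(x)\geq\theta>0$. Normalising $F$ gives a distribution $\mu\leq P/\theta$, so for every $f\geq0$,
\begin{equation}\label{eq:tail}
\sum_xF(x)f(x)\geq\theta\|f\|_{1,\mu}\geq\theta\|f\|_{-s,\mu}\geq\theta^{1+1/s}\|f\|_{-s,P}.
\end{equation}
By~\eqref{eq:F}, this applies to each output of an NS code with $\theta=1/2$. Hence $\eps^{\NS}(M,\W^{\times n})\geq2^{-1-1/s}G_{-s}(\W^{\times n})$.

Next we show that $G_{-s}(\W\times\W')\geq G_{-s}(\W)G_{-s}(\W')$. This is contained in~\cite[Corollary~23]{Umlaut}, where it comes from a minimax theorem; tilting the input gives it directly. Let $R(x,x')$ be a joint input distribution with first marginal $P$. For $y$ with $\|\W_y\|_{-s,P}>0$, define the distribution $R_y(x')\propto\sum_{x:\,P(x)>0}R(x,x')\W(y|x)^{-s}$. Then
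\begin{equation}
\sum_{y'}\|\W_y\W'_{y'}\|_{-s,R}=\|\W_y\|_{-s,P}\sum_{y'}\|\W'_{y'}\|_{-s,R_y}\geq\|\W_y\|_{-s,P}\,G_{-s}(\W').
\end{equation}
For the remaining $y$, the right-hand side is zero. Summing over $y$ proves the claim.

It follows that $G_{-s}(\W^{\times n})\geq G_{-s}(\W)^n$. Moreover, $G_{-s}(\W)\geq e^{-sc^2/8-U(\W)}$ by~\eqref{eq:hoeffding}, which proves~\eqref{eq:strong}. Letting $n\to\infty$ and then $s\to0^+$ gives $E_0^{\NS}(\W,M)\leq U(\W)$. The reverse inequality follows from~\eqref{eq:constant} as $L\to\infty$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The converse uses nothing about a code except~\eqref{eq:F}, so it cannot distinguish entanglement from general non-signalling assistance. It therefore does not help with the entanglement-assisted exponent asked for in~\cite{Umlaut}. Both ends of the chain~\eqref{eq:chain} also work one output symbol at a time. It would be interesting to know whether classical--quantum channels, where this is not possible, admit a comparably short argument.

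\appendix

\section{Composite hypothesis testing}

Power means also give a short proof of~\cite[Theorem~12]{Umlaut}. Fix a joint distribution $P_{XY}(x,y)=P(x)\W(y|x)$ and $\delta\in(0,1)$. Let $\beta_n$ be the smallest probability under $P_{XY}^{\times n}$ of accepting, among tests that accept with probability at least $1-\delta$ under $P^{\times n}\times Q_n$ for every distribution $Q_n$ on $\YY^n$.

\begin{prop}[Stein exponent]
We have $\lim_{n\to\infty}-\frac1n\log\beta_n=\min_QD(P\times Q\|P_{XY})$.
\end{prop}

\begin{proof}
A test $T:\XX^n\times\YY^n\to[0,1]$ is admissible exactly when $\sum_{x^n}P^{\times n}(x^n)T(x^n,y^n)\geq1-\delta$ for every $y^n$. We claim that, for $s>0$,
\begin{equation}
(1-\delta)^{1+1/s}G_{-s}(P,\W)^n\leq\beta_n\leq\delta^{-1/s}G_s(P,\W)^n.
\end{equation}
Power means factorise under product inputs, so $G_{\pm s}(P^{\times n},\W^{\times n})=G_{\pm s}(P,\W)^n$. The lower bound is then~\eqref{eq:tail} with $F=P^{\times n}T(\cdot,y^n)$, summed over $y^n$. For the upper bound, accept when $\W^{\times n}(y^n|x^n)\leq\delta^{-1/s}\|\W^{\times n}_{y^n}\|_{s,P^{\times n}}$. This test is admissible by Markov's inequality, and its acceptance probability under $P_{XY}^{\times n}$ is at most the sum of the thresholds.

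Now let $n\to\infty$ and then $s\to0^+$, using~\eqref{eq:hoeffding} on the left. The exponent is $-\log G_0(P,\W)$, which equals the stated minimum by the proof of Lemma~\ref{lem:G}(1).
\end{proof}

\section{Convergence in the list size}

The gap between $E_L(0^+,\W)$ and $U(\W)$ is estimated in~\cite[Proposition~39]{Umlaut} as $O\big(\sqrt{\log L/L}\big)$. The bound~\eqref{eq:rate} removes the square root.

\begin{prop}[Size of the gap]
If $U(\W)<\infty$, then $U(\W)-E_L(0^+,\W)=O(\log L/L)$ as $L\to\infty$. If $\W$ has no zero entries, the gap is at most $c^2/(8(L+1))$.
\end{prop}

\begin{proof}
Let $s=1/(L+1)$. By~\eqref{eq:rate}, the gap lies between $0$ and $U(\W)+\log G_s(\W)$. The second statement thus follows from~\eqref{eq:hoeffding}.

For the first, take $L$ so large that $\eta\coloneqq|\XX|\,s\log(1/s)\leq1$. Given $P$, let $P'(x)\coloneqq(1-\eta)P(x)+\eta/|\XX|$. If $\W_y$ has no zeros, then $\log\W_y$ takes values in $[-c,0]$, and~\eqref{eq:hoeffding} gives
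\begin{equation}
\|\W_y\|_{s,P'}\leq e^{sc^2/8}\|\W_y\|_{0,P'}\leq e^{sc^2/8+\eta c}\|\W_y\|_{0,P}.
\end{equation}
If $\W_y$ has a zero, then $\|\W_y\|_{s,P'}\leq(1-\eta/|\XX|)^{1/s}\leq s$. Summing over $y$ and taking the infimum over $P$ yields $G_s(\W)\leq e^{sc^2/8+\eta c-U(\W)}+|\YY|\,s$. Hence the gap is at most $sc^2/8+\eta c+|\YY|\,s\,e^{U(\W)}=O(\log L/L)$.
\end{proof}

\end{document}
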